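\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{tw}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{gtw}{Main Theorem}

\newcommand{\ov}{\overline}
\newcommand{\cS}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vcd}{\operatorname{vcd}}

\begin{document}

\title{Hyperbolic Coxeter groups from nilpotent quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Osajda's theorem producing Gromov hyperbolic right-angled Coxeter groups of arbitrarily large virtual cohomological dimension. His inductive step requires a suitable finite index subgroup of a right-angled Coxeter group $W$. We show that $[W,[W,W]]$ always works. The geometric part of the argument then reduces to one observation about the dihedral group of order eight.
\end{abstract}

\maketitle

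\section{Introduction}
\label{intro}

Moussong \cite{M} conjectured that the virtual cohomological dimensions of Gromov hyperbolic Coxeter groups are bounded. Januszkiewicz and \'Swi\c atkowski \cite{JS1} found counterexamples using complexes of groups, and related constructions followed in \cite{H,JS2,AB+}. Osajda \cite{O} then gave a much more direct inductive construction, whose idea he also attributes, independently, to Haglund. It has since been applied to monomial ideals \cite{CKV}, to homology growth \cite{AOS} and to algebraic fibering \cite{L+,IMN}.

Osajda's inductive step thickens a finite quotient of a Davis complex $\Sigma$ to a simplicial complex, and the main task is to see that the result is $5$-large (flag no-square). In \cite{O} this takes three stages. The links in the thickening of $\Sigma$ are examined first. Helly theorems for median graphs then give $5$-largeness of the whole thickening. Finally, residual finiteness supplies a subgroup of large displacement, so that $5$-largeness survives in the quotient. The later treatments known to us, such as \cite{CKV,L+}, also pass through $\Sigma$ and a subgroup of large displacement.

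In this paper we replace all three stages by a short computation in an explicit finite group. The construction takes the following form (see Section \ref{pre} for the definitions).

\medskip
{\bf The basic construction.}
\medskip

\noindent
{\bf Step 1.} Given a finite $5$-large complex $X$, form the right-angled Coxeter group $W$ with nerve $X$ and its Davis complex $\Sigma$.
\medskip

\noindent
{\bf Step 2.} Put $H=[W,[W,W]]$ and $Y=H\backslash\Sigma$.
\medskip

\noindent
{\bf Step 3.} Pass to the thickening $X'=Th(Y)$.
\medskip

We prove the Main Theorem of \cite{O} with this choice of $H$ and with arbitrary coefficients.

\begin{gtw}
Suppose that $X$ is a finite $5$-large simplicial complex and that $\ov H^n(X;A)\neq 0$ for some $n\geq 0$ and some abelian group $A$. Then:
\begin{enumerate}
\item $H$ is torsion-free and has finite index in $W$;
\item $X'$ is a finite $5$-large simplicial complex and $H^{n+1}(X';A)\neq 0$;
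\item the right-angled Coxeter group $W'$ with nerve $X'$ is Gromov hyperbolic and $\vcd W'\geq n+2$.
\end{enumerate}
\end{gtw}

Here $\ov H$ is reduced cohomology. This matters only for $n=0$, where the statement in \cite{O} must be read in the same way (consider a point). Iterating the theorem, starting from two points, gives hyperbolic Coxeter groups of arbitrarily large dimension.
\medskip

The reason for the choice of $H$ is as follows. The commutator subgroup $[W,W]$ does not work, because any two non-adjacent vertices $s,t$ of $X$ commute in the abelianization and create a square there. So the quotient has to distinguish $st$ from $ts$, which a dihedral group of order eight does. It turns out that nothing more is needed.

What we contribute is this choice of $H$, together with Lemma \ref{key} and the resulting proof of Proposition \ref{large}. Obtaining finite quotients from retractions onto smaller groups is an idea from \cite{JS1,JS2,AB+}, where it is used for complexes of groups. The last step of Proposition \ref{large} is an algebraic counterpart of the familiar use of grids of hyperplanes in CAT(0) cubical complexes; cf.\ \cite{Ge}. The cohomological part uses the alternating sum over chambers, as in Davis \cite{D1} and in \cite{O}. We arrange it so that, unlike in \cite{O}, no division by the number of chambers occurs.

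Two standard theorems on Coxeter groups are quoted: contractibility of $\Sigma$ and Moussong's criterion. Neither is needed for assertion (2), which is proved from the definitions.
\medskip

Section \ref{pre} fixes the notation. In Section \ref{thick} we show that $X'$ is finite and $5$-large. In Section \ref{proof} we treat its cohomology and complete the proof. Section \ref{final} contains remarks on other subgroups, including those used in \cite{O}, and on the size of $X'$.

\section{Preliminaries}
\label{pre}

\subsection{Simplicial complexes}
We identify a simplex with its set of vertices. A \emph{non-edge} is a pair of distinct non-adjacent vertices. A simplicial complex is \emph{flag} if every nonempty finite set of vertices containing no non-edge is a simplex. It is \emph{$5$-large} if it is flag and each $4$-cycle in it has a diagonal.

\subsection{Cubical complexes}
In a \emph{cubical complex} $Y$ the cubes are embedded, and two cubes that meet do so in a single common face. The \emph{thickening} $Th(Y)$, due to Januszkiewicz and to Osajda (see \cite{O}), is the simplicial complex whose simplices are the nonempty sets of vertices lying in one cube of $Y$.

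\subsection{Coxeter groups}
Let $X$ be a finite flag complex with vertex set $S$, and let $\cS$ consist of the simplices of $X$ and the empty set. The \emph{right-angled Coxeter group with nerve $X$} is
\[
W=\langle S\mid s^2=e \text{ for } s\in S,\quad st=ts \text{ for } \{s,t\}\in\cS\rangle .
\]
Its abelianization is $(\Z/2)^S$. For $\sigma\in\cS$ put $w_\sigma=\prod_{s\in\sigma}s$. Then $w_\sigma^2=e$, and the subgroup generated by $\sigma$ is $W_\sigma=\{w_\tau\mid\tau\subseteq\sigma\}$.

The \emph{Davis complex} $\Sigma$ is the cubical complex with vertex set $W$ whose cubes have as vertex sets the cosets $wW_\sigma$, for $w\in W$ and $\sigma\in\cS$. The group $W$ acts on it by left multiplication.

\begin{tw}[{\cite[Theorem 8.2.13]{D2}}]
\label{contr}
The Davis complex is contractible.
\end{tw}

\begin{tw}[{\cite{M}; \cite[Corollary 12.6.3]{D2}}]
\label{mous}
If $X$ is $5$-large, then $W$ is Gromov hyperbolic.
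\end{tw}

\subsection{Virtual cohomological dimension}
\label{dim}
The number $\vcd W$ is the common cohomological dimension of the torsion-free finite index subgroups of $W$. We use the following textbook facts \cite[Chapter VIII]{Br}. If a group $\Gamma$ acts on a contractible finite dimensional cell complex $E$, permuting the cells freely, then $\Gamma$ is torsion-free and $H^*(\Gamma;A)=H^*(\Gamma\backslash E;A)$ for every abelian group $A$.

\section{Thickening of the nilpotent quotient}
\label{thick}

Let $X$ be a finite flag complex. Put
\[
H=[W,[W,W]],\qquad G=W/H,\qquad Y=H\backslash\Sigma .
\]
Write $g_\sigma$ and $G_\sigma$ for the images of $w_\sigma$ and $W_\sigma$ in $G$. The abelianization $G\to(\Z/2)^S$ takes $g_\sigma$ to the indicator function of $\sigma$. Hence \emph{the elements $g_\sigma$, $\sigma\in\cS$, are pairwise distinct}. In particular we may regard $S$ as a subset of $G$.

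\begin{lem}[The quotient]
\label{quot}
The group $G$ is finite, and $H$ permutes the cubes of $\Sigma$ freely. The quotient $Y$ is a cubical complex with vertex set $G$, whose cubes have as vertex sets the cosets $gG_\sigma$.
\end{lem}
\begin{proof}
Commutators are central in $G$. Thus $[G,G]$ is an abelian group generated by the elements $[s,t]$ with $s,t\in S$, and $[s,t]^2=[s^2,t]=e$. So $[G,G]$ is finite, and therefore $G$ is finite.

Since the $g_\sigma$ are distinct, distinct vertices of a cube of $\Sigma$ lie in distinct $H$-orbits. As $H$ acts freely on vertices, each nontrivial element of $H$ moves each cube off itself. Hence the cubes are permuted freely and embed in $Y$. Their orbits correspond bijectively to the cosets $gG_\sigma$. Two such cosets with a common element $g$ meet in a common face, because $gG_\sigma\cap gG_\tau=gG_{\sigma\cap\tau}$.
\end{proof}

Thus two vertices $g,h$ of $Th(Y)$ are equal or adjacent exactly when $h=gg_\sigma$ for some $\sigma\in\cS$. The group $G$ acts on $Y$ and on $Th(Y)$ by left multiplication.

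\begin{lem}[Non-commuting letters keep their order]
\label{key}
Let $\alpha,\beta,\gamma,\delta\in\cS$ satisfy $g_\alpha g_\beta=g_\gamma g_\delta$. If $s\in\alpha$ and $t\in\beta$ form a non-edge of $X$, then $s\in\gamma$ and $t\in\delta$.
\end{lem}
\begin{proof}
Let $D=\langle a,b\mid a^2=b^2=(ab)^4=e\rangle$ be the dihedral group of order eight. No defining relation of $W$ involves both $s$ and $t$. So there is a homomorphism $W\to D$ sending $s$ to $a$, $t$ to $b$, and all other generators to $e$. Commutators are central in $D$, so it descends to $\pi\colon G\to D$.

No simplex contains both $s$ and $t$. Hence $\pi(g_\sigma)$ equals $a$ if $s\in\sigma$, equals $b$ if $t\in\sigma$, and equals $e$ otherwise. In particular
\[
\pi(g_\gamma)\pi(g_\delta)=\pi(g_\alpha)\pi(g_\beta)=ab .
\]
Since $ab\notin\{e,a,b,ba\}$, this forces $\pi(g_\gamma)=a$ and $\pi(g_\delta)=b$.
\end{proof}

\begin{prop}[$5$-large thickening]
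\label{large}
If $X$ is $5$-large, then so is $Th(Y)$.
\end{prop}
\begin{proof}
\emph{Flagness.} Let $V$ be a nonempty set of pairwise adjacent vertices. After a translation we have $e\in V$, so $V=\{g_{\sigma_1},\dots,g_{\sigma_k}\}$. For any $i,j$ there is $\gamma\in\cS$ with
\[
g_{\sigma_i}g_{\sigma_j}=g_{\sigma_i}^{-1}g_{\sigma_j}=g_\gamma g_\emptyset .
\]
By Lemma \ref{key} with $\delta=\emptyset$, no $s\in\sigma_i$ and $t\in\sigma_j$ form a non-edge. As $X$ is flag, $\sigma=\bigcup_i\sigma_i$ belongs to $\cS$. Then $V\subseteq G_\sigma$, so $V$ is a simplex.
\medskip

\emph{No squares.} Suppose that some $4$-cycle has no diagonal. After a translation its consecutive vertices are
\[
e,\qquad g_\alpha,\qquad g_\alpha g_\beta=g_\gamma g_\delta,\qquad g_\gamma ,
\]
for some $\alpha,\beta,\gamma,\delta\in\cS$.

No cube contains both $e$ and $g_\alpha g_\beta$, so $\alpha\cup\beta\notin\cS$. As $X$ is flag, some $s\in\alpha$ and $t\in\beta$ form a non-edge. Lemma \ref{key} gives $s\in\gamma$ and $t\in\delta$.

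Likewise, no cube contains both $g_\gamma$ and $g_\alpha$, so some $s'\in\gamma$ and $t'\in\alpha$ form a non-edge. The equality $g_\alpha g_\beta=g_\gamma g_\delta$ can be rewritten as $g_\gamma g_\alpha=g_\delta g_\beta$, and Lemma \ref{key} gives $s'\in\delta$ and $t'\in\beta$. Altogether,
\[
s,s'\in\gamma,\qquad s',t\in\delta,\qquad t,t'\in\beta,\qquad t',s\in\alpha .
\]
Each of $s',t'$ shares a simplex with $s$ and a simplex with $t$. Since $\{s,t\}$ is a non-edge, neither of them equals $s$ or $t$. Thus $s,s',t,t'$ are the consecutive vertices of a $4$-cycle in $X$ with no diagonal, a contradiction.
\end{proof}

The complexes $Y$ and $Th(Y)$ are homotopy equivalent \cite{O}. We need only the following weaker fact.

\begin{lem}[Retraction]
\label{retr}
There are continuous maps $i\colon Y\to Th(Y)$ and $r\colon Th(Y)\to Y$ with $r\circ i=\mathrm{id}_Y$.
\end{lem}
\begin{proof}
Identify a cube of $Y$ with $[0,1]^k$, and the corresponding simplex of $Th(Y)$ with the set of probability measures on $\{0,1\}^k$. Let $i(x)$ be the product measure with mean $x$, and let $r(\mu)$ be the mean of $\mu$. Both maps commute with the symmetries of the cube and with inclusions of faces. They are therefore well defined on the whole complexes, and $r(i(x))=x$.
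\end{proof}

\section{The basic construction}
\label{proof}

We now prove the Main Theorem, following the steps listed in the Introduction.
\medskip

\noindent
{\bf Step 1.} Fix a finite $5$-large complex $X$ with $\ov H^n(X;A)\neq0$. Let $W$ and $\Sigma$ be its Coxeter group and Davis complex, and keep the notation of Section \ref{thick}.
\medskip

\noindent
{\bf Step 2.} By Lemma \ref{quot}, the subgroup $H$ has finite index and permutes the cubes of $\Sigma$ freely. By Theorem \ref{contr} and Section \ref{dim}, it is torsion-free. This is assertion (1). The next lemma shows that $H^{n+1}(Y;A)\neq0$.

\begin{lem}[Splitting]
\label{split}
The group $\ov H^n(X;A)$ is a direct summand of $H^{n+1}(Y;A)$.
\end{lem}
\begin{proof}
Placing each $g_\sigma$ at the indicator function of $\sigma$ identifies the union of the cubes of $Y$ containing $e$ with $\{x\in[0,1]^S\mid\operatorname{supp}x\in\cS\}$. Inside it consider
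\[
K=\{x\in[0,\tfrac12]^S\mid\operatorname{supp}x\in\cS\},\qquad
K_s=\{x\in K\mid x_s=\tfrac12\},
\]
and put $\partial K=\bigcup_{s\in S}K_s$. The \emph{chamber} $K$ is a cone over $\partial K$ with apex $e$, and $x\mapsto x/\sum_s x_s$ is a homeomorphism from $\partial K$ onto $X$. Hence $H^{n+1}(K,\partial K;A)\cong\ov H^n(X;A)$. A generator $s$ acts on each cube $G_\sigma$ with $s\in\sigma$ as the reflection $x_s\mapsto 1-x_s$, so it fixes $K_s$ pointwise.

Subdivide each $k$-cube of $Y$ into $2^k$ cubes of half the size, and use integral cellular chains for this subdivision. No cell contains two of the original vertices. The cells containing $e$ are exactly the cells of $K$ not lying in $\partial K$. The remaining cells of $Y$ form a subcomplex, and dividing by it gives a chain map
\[
\psi\colon C_*(Y)\to C_*(K,\partial K).
\]
Let $\epsilon\colon G\to\{\pm1\}$ be the homomorphism sending each $s\in S$ to $-1$. Define a chain map $C_*(K)\to C_*(Y)$ by
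\[
c\mapsto\sum_{g\in G}\epsilon(g)\,gc .
\]
For a cell $c$ of $K_s$, the terms indexed by $g$ and $gs$ cancel. So we obtain a chain map $\phi\colon C_*(K,\partial K)\to C_*(Y)$.

If a cell $c$ contains $e$ and $g\neq e$, then $gc$ contains $g$ and hence misses $e$. Therefore $\psi\circ\phi=\mathrm{id}$. Applying $\mathrm{Hom}(-,A)$ and passing to cohomology proves the lemma.
\end{proof}

Since $H^{n+1}(H;A)=H^{n+1}(Y;A)\neq0$, we have also shown that
\begin{equation}
\label{bound}
\vcd W\geq n+1 .
\end{equation}

\noindent
{\bf Step 3.} The complex $X'=Th(Y)$ is finite by Lemma \ref{quot} and $5$-large by Proposition \ref{large}. By Lemma \ref{retr}, the map $r^*\colon H^{n+1}(Y;A)\to H^{n+1}(X';A)$ is injective, so $H^{n+1}(X';A)\neq0$. This is assertion (2).

By Theorem \ref{mous}, the group $W'$ is Gromov hyperbolic. Finally, $X'$ satisfies the assumptions of Step 1 with $n+1$ in place of $n$, so \eqref{bound} applied to $X'$ gives $\vcd W'\geq n+2$. This is assertion (3), and the Main Theorem is proved.\qed

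\section{Final remarks}
\label{final}

\subsection{Other subgroups}
In \cite[Section 4]{O} the construction is carried out for any finite index subgroup $\Gamma<W$ that consists of elements of even length, and whose nontrivial elements move each vertex of $Th(\Sigma)$ a distance at least $5$. Our proof covers these subgroups too, as well as all finite index subgroups $\Gamma$ of $H$.

Indeed, $W$ acts from the right on the vertex set $\Gamma\backslash W$ of $\Gamma\backslash\Sigma$. In both cases, for every vertex $v=\Gamma w$,
\begin{equation}
\label{impl}
vw_\alpha w_\beta=vw_\gamma w_\delta\quad\Longrightarrow\quad g_\alpha g_\beta=g_\gamma g_\delta .
\end{equation}
To see this, put $u=w_\alpha w_\beta w_\delta w_\gamma$. The left side says that $wuw^{-1}\in\Gamma$. If $\Gamma\leq H$, then $u\in H$ by normality. In the other case $u=e$, because $wuw^{-1}$ moves the vertex $w$ a distance at most $4$.

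By \eqref{impl}, the vertices $vw_\sigma$, $\sigma\in\cS$, are pairwise distinct. As in Lemma \ref{quot}, it follows that $\Gamma$ acts freely and that $\Gamma\backslash\Sigma$ is a cubical complex with cubes $vW_\sigma$. In Proposition \ref{large}, instead of translating a vertex $v$ to $e$, write its neighbours as $vw_\sigma$. Then \eqref{impl} yields the same equalities in $G$ as before. In Lemma \ref{split}, take $K$ in $\Sigma$ and put $\phi(c)=\sum_{\Gamma w}\epsilon(w)\,p(wc)$, where $p\colon\Sigma\to\Gamma\backslash\Sigma$ is the quotient map. The rest is unchanged.

\subsection{Size of the construction}
If $X$ has $m$ vertices and $q$ non-edges, then $X'$ has exactly $2^{m+q}$ vertices. Indeed, $[G,G]$ is an elementary abelian $2$-group generated by the $q$ commutators of non-edges. These are independent, since the homomorphism $\pi$ of Lemma \ref{key} associated with one non-edge detects its commutator and kills all the others. (This description of $[G,G]$ is known; cf.\ \cite{V}.) For example, two points give an $8$-cycle, and a pentagon gives a complex with $1024$ vertices.

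\end{document}
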